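# A short proof that every (1−ε)n × n Latin rectangle has an orthogonal mate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häggkvist and Johansson proved that, for fixed $\varepsilon>0$ and large $n$, every $m\times n$ Latin rectangle with $m\le(1-\varepsilon)n$ has an orthogonal mate. We give a short proof that quotes only Birkhoff's theorem and Azuma's inequality. It consists of an explicit matrix correction, one concentration estimate and one telescoping sum. The same argument gives a common mate for any fixed number of mutually orthogonal rectangles, with $\varepsilon$ polynomially small in $n$.

## 1. Introduction

An $m\times n$ *Latin rectangle* is an array in which each of the $m$ rows is a permutation of $[n]=\{1,\dots,n\}$ and no column repeats a symbol. Two such rectangles are *orthogonal* if no two cells carry the same ordered pair of symbols. Each is then an *orthogonal mate* of the other.

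Hilton asked in 1991 whether every $n\times 2n$ Latin rectangle has an orthogonal mate. For large $n$, Häggkvist and Johansson [6] proved much more.

**Theorem 1.** *For every $\varepsilon>0$ there is an $n_0$ such that, if $n\ge n_0$ and $m\le(1-\varepsilon)n$, then every $m\times n$ Latin rectangle has an orthogonal mate.*

### Previous work

A mate is the same thing as a partition of the cells into exactly $n$ transversals. The Pippenger–Spencer theorem [8] gives only a partition into $(1+o(1))n$ partial transversals. The existence of a single transversal has other proofs, in more general settings, by Pokrovskiy [9] and by Munhá Correia, Pokrovskiy and Sudakov [7]. Bowtell and Montgomery [5] obtain exact decompositions of random Latin squares. I know of no proof of Theorem 1 in the literature other than the original one.

### What is new

The contribution is a simpler proof of Theorem 1, given in full in Sections 2 and 3. As in [6], we fill in the mate one row at a time, sampling each row by Birkhoff's theorem under the guidance of martingale weights. We change the process so that the four technical parts of that proof are no longer needed. Section numbers below refer to the 2004 arXiv version of [6].

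1. **No flows or cut estimates.** In [6, §2], the distribution of the next row comes from the max-flow min-cut theorem, a second-moment estimate for every cut and an asymptotically sharp quasirandomness condition. We construct it explicitly. We need only that any two cells have a positive proportion of the colours available in common.

2. **No drift estimates.** The products of weights in [6] are not martingales, which calls for a concentration lemma with drift and a correlation analysis [6, §§3.1, 3.3]. We give every set of at most four columns and symbols its own weight. Every quantity we track is then an exact martingale.

3. **No region of good states.** The concentration estimates in [6] depend on the inequalities they are used to maintain. We cap the probabilities in advance, so our one concentration estimate holds unconditionally.

4. **No auxiliary process.** The hardest estimate in [6, §3.4] bounds the weights using a second, recursively defined process and a family of stopping times. Here it is a telescoping sum.

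The use of capped vertex weights, and the telescoping sum with its martingale, are adapted from the online matching algorithm of Blikstad, Svensson, Vintan and Wajc [4]. A related telescoping product appears in [6]. Lemma 2 is in the spirit of the weight-shifting arguments used for fractional decompositions, as in [2]. No result of these papers is assumed.

Section 4, which is not needed for Theorem 1, records a strengthening that follows from the same proof.

### Tools

A square matrix is *doubly stochastic* if it is nonnegative and all its row and column sums are $1$. We use two standard facts.

**Birkhoff's theorem** [3]. Every doubly stochastic matrix $q$ is a convex combination of permutation matrices. Equivalently, there is a random bijection $\pi$ with $\mathbb P(\pi(i)=j)=q(i,j)$ for all $i,j$.

**Azuma's inequality** [1, Chapter 7]. If $X_0,\dots,X_m$ is a martingale with $|X_s-X_{s-1}|\le D$ for all $s$, then for $\lambda>0$,
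$$\mathbb P(|X_m-X_0|>\lambda)\le 2\exp\bigl(-\lambda^2/(2mD^2)\bigr).$$

We write $x=a\pm b$ for $|x-a|\le b$. Inequalities between matrices are entrywise.

## 2. Balancing a matrix

**Lemma 2.** *Let $0<c\le1$ and $0<\delta\le c/7$. Let $P$ be an $n\times n$ matrix such that*

- *every entry is either $0$ or at least $1$;*
- *every row sum and every column sum is $n\pm\delta n$;*
- *for any two rows, there are at least $cn$ columns in which both are nonzero.*

*Then there is a doubly stochastic matrix $q\le(1+7\delta/c)P/n$.*

*Proof.* First rescale each column to have sum $n$. This multiplies each entry by a factor between $1/(1+\delta)$ and $1/(1-\delta)$, hence by $1\pm2\delta$. The new row sums $r_1,\dots,r_n$ have average $n$, and
$$|r_i-r_j|\le\Bigl(\frac{1+\delta}{1-\delta}-\frac{1-\delta}{1+\delta}\Bigr)n\le5\delta n .$$

Now, simultaneously for all pairs $i,j$ with $r_i>r_j$, move the amount $(r_i-r_j)/n$ from row $i$ to row $j$, dividing it equally among the columns in which both rows are nonzero. Column sums do not change, and the sum of row $i$ becomes
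$$r_i-\sum_{j=1}^n\frac{r_i-r_j}{n}=n .$$

These moves leave zero entries untouched, and change any other entry by at most $n\cdot5\delta/(cn)=5\delta/c$. Since the nonzero entries of $P$ are at least $1$, the resulting matrix $P'$ satisfies
$$|P'-P|\le(2\delta+5\delta/c)P\le(7\delta/c)P.$$
In particular $P'\ge0$. Take $q=P'/n$. ∎

## 3. Proof of Theorem 1

Assume $0<\varepsilon<1$, put
$$K=6/\varepsilon^2,\qquad L=e^{8K},$$
and let $n$ be sufficiently large in terms of $\varepsilon$.

Regard the $n$ columns and $n$ symbols of the rectangle as $2n$ vertices, and each cell as an edge joining its column to its symbol. The rows become edge-disjoint perfect matchings $R_1,\dots,R_m$. Write $v_s$ for the partner of the vertex $v$ in $R_s$. The vertices $v_1,\dots,v_m$ are distinct.

An orthogonal mate is exactly a colouring of the edges with colours from $[n]$ in which each $R_t$ receives every colour once, and edges sharing a vertex receive different colours.

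### 3.1. The process

At step $t=1,\dots,m$ we colour $R_t$. For every colour $\gamma$ and every nonempty set $S$ of at most four vertices we keep a weight $w_t(S,\gamma)$, starting from $w_0(S,\gamma)=1$. Vertices and edges are treated as sets of size one and two.

At step $t$, call a doubly stochastic matrix $q$ indexed by $R_t\times[n]$ *admissible* if, for all $uv\in R_t$ and $\gamma\in[n]$,
$$q(uv,\gamma)\le\frac1n\min\Bigl\{K,\ \bigl(1+\tfrac\varepsilon2\bigr)\,w_{t-1}(u,\gamma)\,w_{t-1}(v,\gamma)\Bigr\}.\tag{1}$$

If there is no admissible matrix, the process is *stuck*: nothing more is coloured, and all weights keep their current values up to time $m$.

Otherwise choose an admissible $q_t$ by any fixed rule. By Birkhoff's theorem, we can colour $R_t$ by a random bijection that gives $e$ the colour $\gamma$ with probability $q_t(e,\gamma)$. Say that $\gamma$ *hits* $S$ at this step if the edge receiving $\gamma$ meets $S$. Given the past, this has probability
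$$h_t(S,\gamma)=\sum_{e\in R_t:\ e\cap S\ne\emptyset}q_t(e,\gamma)\le\frac{4K}{n}.$$
Set
$$w_t(S,\gamma)=\begin{cases}0&\text{if $\gamma$ hits $S$ at step $t$,}\\[1ex] \dfrac{w_{t-1}(S,\gamma)}{1-h_t(S,\gamma)}&\text{otherwise.}\end{cases}\tag{2}$$

The weights have three properties, whether or not the process gets stuck.

**(W1)** *Each sequence $w_0(S,\gamma),\dots,w_m(S,\gamma)$ is a martingale.* This is immediate from (2).

**(W2)** *If $\gamma$ has hit $S$ by time $t$, then $w_t(S,\gamma)=0$. Otherwise $1\le w_t(S,\gamma)\le L$.* Indeed, each factor $1/(1-h_s(S,\gamma))$ lies between $1$ and $1+8K/n$.

**(W3)** *If $|S\cup T|\le4$, then $w_t(S\cup T,\gamma)\le e^{32K^2/n}\,w_t(S,\gamma)\,w_t(T,\gamma)$.* To see this, we may assume that $\gamma$ has hit neither set. At a step $s\le t$ that was carried out, put $a=h_s(S,\gamma)$ and $b=h_s(T,\gamma)$. Then $h_s(S\cup T,\gamma)\le a+b$. So the ratio $w(S\cup T,\gamma)/\bigl(w(S,\gamma)w(T,\gamma)\bigr)$, which starts at $1$, is multiplied at that step by at most
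$$\frac{(1-a)(1-b)}{1-a-b}=1+\frac{ab}{1-a-b}\le1+\frac{32K^2}{n^2}.$$

By (1) and (W2), an edge never receives a colour already used at one of its ends. It therefore suffices to find an outcome in which the process does not get stuck.

### 3.2. One concentration estimate

**Claim.** *With probability $1-o(1)$, the following hold for all $t\in[m]$, all nonempty sets $S$ of at most four vertices, all vertices $v$ and all colours $\gamma$:*
$$\sum_{\beta\in[n]}w_{t-1}(S,\beta)=n\pm n^{2/3},\tag{A}$$
$$\sum_{e\in R_t}w_{t-1}(e,\gamma)=n\pm n^{2/3},\tag{B}$$
$$\sum_{s=1}^{m}w_{s-1}(v_s,\gamma)=m\pm n^{2/3}.\tag{C}$$

*Proof.* Each sum has the form $\sum_jw_{t_j}(S_j,\gamma_j)$, with at most $n$ terms and with $t_j,S_j,\gamma_j$ fixed in advance. By (W1),
$$X_s=\sum_jw_{\min(s,t_j)}(S_j,\gamma_j)\qquad(0\le s\le m)$$
is a martingale. Here $X_0$ is the number of terms and $X_m$ is the sum in question.

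At most four terms drop to zero in any one step. In (A), this is because $S$ meets at most four edges of the matching being coloured. In (B) and (C), the sets $S_j$ are pairwise disjoint, so the one edge that receives $\gamma$ meets at most two of them.

Each term that drops loses at most $L$, and every other term changes by at most $8KL/n$. Hence $|X_s-X_{s-1}|\le D$, where $D=4L+8KL$ depends only on $\varepsilon$. By Azuma's inequality, each estimate fails with probability at most $2\exp(-n^{1/3}/(2D^2))$. There are $O(n^5)$ estimates, so a union bound proves the claim. ∎

### 3.3. The process does not get stuck

Fix an outcome satisfying (A), (B) and (C). Suppose that steps $1,\dots,t-1$ were carried out, where $t\le m$. We show that there is an admissible matrix at step $t$.

First we show that
$$w_{t-1}(v,\gamma)\le2/\varepsilon\qquad\text{for every vertex $v$ and colour $\gamma$.}\tag{3}$$
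We may assume that this weight is nonzero. For $1\le s<t$ we have $h_s(v,\gamma)=q_s(vv_s,\gamma)$, so (2) and (1) give
$$\frac1{w_{s-1}(v,\gamma)}-\frac1{w_s(v,\gamma)}=\frac{q_s(vv_s,\gamma)}{w_{s-1}(v,\gamma)}\le\frac{1+\varepsilon/2}{n}\,w_{s-1}(v_s,\gamma).$$
Summing over $s<t$ and using (C), whose terms are nonnegative, we get
$$1-\frac1{w_{t-1}(v,\gamma)}\le\Bigl(1+\frac\varepsilon2\Bigr)\bigl(1-\varepsilon+n^{-1/3}\bigr)\le1-\frac\varepsilon2 .$$
This proves (3).

Now consider the matrix $P(e,\gamma)=w_{t-1}(e,\gamma)$, indexed by $R_t\times[n]$. By (W2), its entries are $0$ or at least $1$. By (A) and (B), its row and column sums are $n\pm n^{2/3}$. For $e,f\in R_t$, apply (A) with $S=e\cup f$. Since each weight is at most $L$, at least $n/(2L)$ colours have hit neither $e$ nor $f$. Rows $e$ and $f$ of $P$ are both nonzero at all these colours.

Thus Lemma 2 applies with $\delta=n^{-1/3}$ and $c=1/(2L)$. Together with (W3) and (3), it gives a doubly stochastic $q$ with
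$$\begin{aligned}
n\,q(uv,\gamma)&\le\bigl(1+14Ln^{-1/3}\bigr)\,e^{32K^2/n}\,w_{t-1}(u,\gamma)\,w_{t-1}(v,\gamma)\\
&\le\bigl(1+\tfrac\varepsilon2\bigr)\,w_{t-1}(u,\gamma)\,w_{t-1}(v,\gamma)\\
&\le\tfrac32\,(2/\varepsilon)^2=K .
\end{aligned}$$
So $q$ is admissible. By induction all $m$ steps are carried out, and the resulting colouring is an orthogonal mate. This proves Theorem 1. ∎

## 4. A strengthening

The same proof handles several rectangles at once and allows $\varepsilon$ to tend to zero polynomially. We make no attempt to optimise the exponent. For one rectangle, it is suggested in [6] that $\varepsilon=\omega(n^{-1/2})$ might suffice.

**Theorem 3.** *Fix $k\ge1$. If $n$ is sufficiently large and $m\le n-n^{1-1/(20(k+1))}$, then any $k$ mutually orthogonal $m\times n$ Latin rectangles have a common orthogonal mate.*

*Proof.* Implicit constants below depend only on $k$. Put $r=k+1$ and
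$$\varepsilon=n^{-1/(20r)},\qquad K=2(2/\varepsilon)^r=O(n^{1/20}),\qquad L=2(2/\varepsilon)^{2r}=O(n^{1/10}).$$

Take as vertices the columns and $k$ disjoint copies of the symbol set. Each cell is now an edge with $r$ vertices, namely its column and its $k$ symbols. Each row $R_s$ partitions the vertex set. By the Latin property and orthogonality, two cells share at most one vertex. Let $v_s$ now denote the set $e\setminus\{v\}$, where $e$ is the edge of $R_s$ containing $v$. The sets $v_1,\dots,v_m$ are pairwise disjoint.

*The process.* Keep weights for all nonempty sets of at most $2r$ vertices, updated by (2). Replace (1) by
$$n\,q(e,\gamma)\le\min\Bigl\{K,\ \bigl(1+\tfrac\varepsilon2\bigr)\,w_{t-1}(v,\gamma)\,w_{t-1}(v_t,\gamma)\Bigr\}\qquad\text{for all }v\in e\in R_t,\ \gamma\in[n].$$
Also declare the process stuck at step $t$ if (3) fails.

Now $h_t(S,\gamma)\le2rK/n$. Property (W1) is unchanged, and so is (W2) apart from its upper bound. Property (W3) holds for $|S\cup T|\le 2r$, with the factor $1+O(K^2/n)=1+o(\varepsilon)$. Applying it repeatedly shows that, whenever (3) holds, all weights at time $t-1$ are at most $L$. In particular this is so before every step that is carried out.

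*Concentration.* At most $2r$ terms of any sum in (A), (B) or (C) drop to zero in one step, for the same reasons as before. The martingale increments are therefore $O(KL)=O(n^{3/20})$. Each of the $O(n^{2r+1})$ estimates fails with probability $\exp(-\Omega(n^{1/30}))$, so the Claim still holds.

*Not getting stuck.* Since $n^{-1/3}=o(\varepsilon^2)$, the same telescoping sum proves (3). Hence all weights at time $t-1$ are at most $L$, and Lemma 2 applies as before. Its error is $14Ln^{-1/3}=o(\varepsilon)$. With (W3) and (3), it gives a doubly stochastic $q$ such that, for all $v\in e\in R_t$ and all $\gamma$,
$$n\,q(e,\gamma)\le\bigl(1+\tfrac\varepsilon2\bigr)\,w_{t-1}(v,\gamma)\,w_{t-1}(v_t,\gamma)\le(1+o(1))(2/\varepsilon)^r\le K .$$
So every step is carried out, and the colouring is a Latin rectangle orthogonal to all $k$ given ones. ∎
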